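\documentclass[12pt]{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\mult}{mult}
\def\A{\mathbb{A}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\I{\mathcal{I}}
\def\F{\mathbb{F}}
\def\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}
\newtheorem{Que}[thm]{Question}

\begin{document}

\title{Rigidity of the smallest polynomial Kakeya sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the finite field Kakeya problem exactly for polynomial families of lines of low degree, in every dimension and every odd characteristic. If $L$ is a polynomial map of degree at most $c_nq^{1/n}$, then the image of the map $\F_q^n\to\F_q^n$ given by $(s,t)\mapsto(s,st+L(t))$ has at least $q\left(\frac{q+1}{2}\right)^{n-1}$ points. Equality holds only for the classical quadratic residue example, and every other $L$ of degree at most $d$ gives density at least $2^{1-n}+c_n'd^{-n}$. We also show that uniqueness fails once $L$ is allowed poles, by constructing Kakeya sets of optimal density with non-abelian monodromy. The main tool is a higher-dimensional analogue of Segre's lemma of tangents, proved by inserting Frobenius powers into the method of multiplicities.
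\end{abstract}

\section{Introduction}

A subset of $\F_q^n$ is a Kakeya set if it contains a line in every direction. T.~Wolff \cite{W} asked how small such a set can be, and Z.~Dvir \cite{Dvir} proved that its density is bounded below in terms of $n$ alone. After improvements in \cite{SS} and \cite{DKSS}, B.~Bukh and T.-W.~Chao \cite{BC} showed that the least density tends to $2^{1-n}$ as $q\to\infty$. We study the sets which attain this density.

Set $m=n-1$, and write points of $\A^n$ as $(s,y)$ with $y\in\A^m$. To choose a line in each direction $(1,t)$ is to choose a function $L:\F_q^m\to\F_q^m$. The union of the chosen lines is the image $E_L\subset\F_q^n$ of the map
\[
\varphi:(s,t)\longmapsto (s,st+L(t)).
\]
Every Kakeya set contains some $E_L$, and every $E_L$ becomes a Kakeya set after $O(q^{n-1})$ points are added.

\begin{Def}
A polynomial map $L:\A^m\to\A^m$ over $\F_q$ is standard if there is a basis of $\F_q^m$, used for both the source and the target, in which
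\[
L(t)=(t_1^2+a_1t_1+b_1,\ \dots,\ t_m^2+a_mt_m+b_m).
\]
\end{Def}

For odd $q$ and standard $L$ we have $|E_L|=q\left(\frac{q+1}{2}\right)^{n-1}$. Up to affine changes of coordinates, this is the quadratic residue example of Mockenhaupt--Tao and Dvir (see \cite{SS}).

K.~Slavov \cite{Slavov} proposed to study the Kakeya problem for algebraic families of lines, with $q$ large compared with their degree. He conjectured that $|E_L|\geq q^3/4-O(q^{5/2})$ for polynomial $L$ when $n=3$, and proved several cases. The conjecture follows from \cite[Theorem $1'$]{BC}, which gives $|E_L|\geq(2-1/q)^{1-n}q^n$ for every function $L$. This bound and the standard example are, respectively,
\[
2^{1-n}q^n\left(1+\frac{n-1}{2q}+O(q^{-2})\right)
\quad\text{and}\quad
2^{1-n}q^n\left(1+\frac{n-1}{q}+O(q^{-2})\right),
\]
and Bukh and Chao raise the problem of closing the gap. Their theorem also leaves open which $L$ are extremal, or nearly so. For $n=2$ and odd $q$, the minimum and the minimizers are known from Segre's theorem on ovals \cite{Segre}; see Blokhuis--Mazzocca \cite{BM} for the version with all $q+1$ directions.

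We settle both problems for polynomial maps of low degree, in all dimensions.

\begin{thm}\label{main}
Let $n,d\geq2$, and set $\eps=(2^{n+5}nd)^{-n}$. Let $q\geq 2n/\eps$ be odd, and let $L:\A^{n-1}\to\A^{n-1}$ be a polynomial map over $\F_q$ of degree at most $d$. If
\[
|E_L|\leq(1+\eps)\,2^{1-n}q^n,
\]
then $L$ is standard.
\end{thm}

Since $(1+1/q)^{n-1}\leq 1+2n/q\leq1+\eps$, we obtain

\begin{Cor}\label{exact}
For $n,d,q$ as in Theorem \ref{main} and every $L$ of degree at most $d$,
\[
|E_L|\geq q\left(\frac{q+1}{2}\right)^{n-1},
\]
with equality if and only if $L$ is standard.
\end{Cor}

The degree may be as large as a constant times $q^{1/n}$, and it need not be smaller than the characteristic. In particular, linearized polynomials, which require separate treatment in \cite{Slavov}, are included. We do not determine the minimum over arbitrary functions $L$, whose degree may be of order $q$, and we do not treat even $q$.

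The Kakeya varieties of \cite{Slavov} also allow $L$ to be a rational map. One might expect Theorem \ref{main} to extend to them. It does not.

\begin{Prop}\label{dihedral}
Let $n\geq4$. There is a rational map $L$, defined over $\Z[1/2]$, with the following properties for every odd $q$. The lines that it defines over $\F_q$ lie in a Kakeya set of size $2^{1-n}q^n+O_n(q^{n-1})$. The map $\varphi$ is generically a Galois cover with group $D_4\times(\Z/2)^{n-4}$, where $D_4$ is dihedral of order $8$.
\end{Prop}

For a standard map the group is $(\Z/2)^{n-1}$. So any stability theorem for arbitrary Kakeya sets has to allow non-abelian models.

Our method is easiest to describe in the plane. The lines of slopes $t$ and $t'$ meet where $s=-\frac{L(t)-L(t')}{t-t'}$. We show that if $E_L$ is nearly minimal, then at most such points the two Jacobians of $\varphi$ are opposite: $s+L'(t)=-(s+L'(t'))$. In other words,
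\[
\frac{L(t)-L(t')}{t-t'}=\frac{L'(t)+L'(t')}{2}.
\]
Thus the trapezoid rule is exact for $L'$, and $L$ is quadratic. The sign plays the role of the sign in Segre's lemma of tangents. Segre's proof uses the fact that any two lines meet, so we need a different one in higher dimensions.

We first write down polynomials which almost vanish on all the lines, by inverting $\varphi$ at infinity. When the dimension count of \cite{BC} is almost tight, it allows us to correct a high Frobenius power of each of them, times an auxiliary factor, to a polynomial which does vanish on the lines. Computing one Taylor coefficient in two ways then gives the required relation. In geometric terms, the relation says that the vector fields along the different lines through a point commute, and this forces $L$ to be standard.

The use of Frobenius powers, which pass through Hasse derivatives of small order, is borrowed from Stepanov's method (see \cite{Bombieri}). As in \cite{Slavov}, we pass from rational points to geometry through the fiber product of $\varphi$ with itself.

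\section{Some technical preparations}

Let $p$ be the characteristic of $\F_q$. Until Section \ref{rational}, fix a polynomial map $L$ of degree at most $d$, where $d\geq2$, and write $E=E_L$. Let $L'$ be its Jacobian matrix and $L''$ its second derivative, a symmetric bilinear map. Set
\[
w=s^q-s,\qquad \ell_t(s)=st+L(t),\qquad M(s,t)=sI+L'(t),\qquad D(s,t)=\det M(s,t).
\]
We call $(s,t)$ {\it regular} if $D(s,t)\neq0$, that is, if $\varphi$ is \'etale there. Since $D$ is monic of degree $m$ in $s$, at most $mq^m$ points of $\F_q^n$ fail to be regular. Preimages under $\varphi$ of points of $\F_q^n$ are always taken in $\F_q^n$.

We denote by $P^{(\gamma)}$ the Hasse derivatives of a polynomial $P$, and by $\mult_xP$ its multiplicity at $x$. We use the Schwartz--Zippel lemma with multiplicities \cite{DKSS}: a nonzero polynomial $g$ in $m$ variables satisfies
\begin{equation}\label{SZ}
\sum_{t\in\F_q^m}\mult_t g\leq q^{m-1}\deg g.
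\end{equation}
We also use two standard bounds. The degrees of the irreducible components of an intersection of varieties add up to at most the product of their degrees (B\'ezout's inequality, \cite[Example 8.3.1]{Fulton}). An affine variety over $\overline{\F_q}$ of pure dimension $k$ and degree $\Delta$ has at most $\Delta q^k$ points with coordinates in $\F_q$.

For $P\in\F_q[s,y]$ and $t\in\F_q^m$, expand $P$ around the corresponding line:
\[
P(s,\ell_t(s)+z)=\sum_\alpha P_{t,\alpha}(s)z^\alpha .
\]
Let $P^*$ be the homogeneous part of $P$ of top degree. The substitution above is an affine change of variables, and therefore:
\begin{enumerate}
\item[(P1)] $\deg P_{t,\alpha}\leq\deg P-|\alpha|$, and the coefficient of $s^{\deg P-|\alpha|}$ in $P_{t,\alpha}$ equals the coefficient of $z^\alpha$ in $P^*(1,t+z)$.
\item[(P2)] $P_{t,\alpha}$ vanishes at $s_0$ to order at least $\mult_{\varphi(s_0,t)}P-|\alpha|$.
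\end{enumerate}

\begin{Lem}\label{top}
Let $P\in\F_q[s,y]$ be nonzero.
\begin{enumerate}
\item[(a)] If the total degree of $P$ in $y$ is less than $rq$, then there are $t\in\F_q^m$ and $\alpha$ with $|\alpha|<r$ such that $P_{t,\alpha}$ is nonzero of degree $\deg P-|\alpha|$.
\item[(b)] $\sum_{(s,t)\in\F_q^n}\mult_{\varphi(s,t)}P\leq 2q^m\deg P$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $k_t$ be the multiplicity at $t$ of the nonzero polynomial $P^*(1,\cdot)$. By (P1), there is $\alpha$ with $|\alpha|=k_t$ such that $P_{t,\alpha}$ is nonzero of degree $\deg P-k_t$. In case (a), inequality (\ref{SZ}) gives a $t$ with $k_t<r$.

For (b), counting the zeros of this $P_{t,\alpha}$ by (P2) gives $\sum_s\mult_{\varphi(s,t)}P\leq\deg P+qk_t$. Now sum over $t$ and apply (\ref{SZ}).
\end{proof}

\section{Our approach}

\subsection{The main idea}

The heart of the paper is the following analogue of the lemma of tangents. It holds in any characteristic.

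\begin{Prop}\label{tangents}
Let $q>2md$, $0<\delta\leq\frac{1}{4d}$, and $0\leq 2\eps<\delta^n$. Suppose that $|E|\leq(1+\eps)2^{-m}q^n$. Then there is a set $B\subset\F_q^n$ with $|\varphi^{-1}(B)|\leq8md\delta q^n$ such that any two regular preimages $(s,t),(s,t')$ of a point of $E\setminus B$ satisfy
\begin{equation}\label{segre}
M(s,t)^{-1}(t'-t)=M(s,t')^{-1}(t-t').
\end{equation}
\end{Prop}

We need two lemmas. The first gives approximate equations for the union of the lines. The degree of a rational function of $s$ means its order of pole at infinity, and $O(z^k)$ stands for terms of total degree at least $k$ in $z$.

\begin{Lem}\label{approx}
There is a vector $F=(F_1,\dots,F_m)$ of polynomials in $\F_q[s,y]$ of degree at most $q$ such that, for every $t\in\F_q^m$,
\[
F(s,\ell_t(s)+z)=\rho_t(s)+\left(wM(s,t)^{-1}+\Theta_t(s)\right)z+O(z^2),
\]
where the entries of the vector $\rho_t$ and of the matrix $\Theta_t$ are rational functions of degree at most $q-q/d$.
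\end{Lem}

\begin{proof}
Let $\psi(\tau,u)=\sum_{j\geq0}\tau^j\psi_j(u)\in\F_q[u][[\tau]]^m$ be the unique solution of $\psi=u-\tau L(\psi)$. We have $\psi_0=u$. For $j\geq1$, each entry of $\psi_j$ is a linear combination of products of at most $d$ entries of earlier $\psi_i$, with indices adding up to $j-1$. By induction,
\[
\deg\psi_j\leq1+j(d-1).
\]
If $j<q/d$, this is at most $q-j$. Hence
\[
F(s,y)=\sum_{0\leq j<q/d}s^{q-j}\psi_j(y/s)-(y_1^q,\dots,y_m^q)
\]
is a vector of polynomials of degree at most $q$.

Put $\tau=1/s$ and $y=\ell_t(s)+z$. The series $T=\psi(\tau,y/s)\in\F_q[z][[\tau]]^m$ solves $T+\tau L(T)=t+\tau L(t)+\tau z$, so
\[
T=t+M(s,t)^{-1}z+O(z^2).
\]
The sum in the definition of $F$ differs from $s^qT$ by terms of degree at most $q-q/d$ in $s$. Also $y_i^q=s^qt_i+L_i(t)+z_i^q$, because $t$ and $L(t)$ have entries in $\F_q$. So the terms $s^qt$ cancel. Finally, $s^qM^{-1}-wM^{-1}=sM^{-1}$ has entries of degree at most $0$.
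\end{proof}

The second lemma corrects these equations. Its vanishing conditions, and the space in which $R$ is sought, are a simplified form of those in \cite{BC}. We use them to produce a polynomial, where \cite{BC} uses them to reach a contradiction.

\begin{Lem}\label{correct}
Keep the assumptions of Proposition \ref{tangents}, and fix $i\in\{1,\dots,m\}$. For every sufficiently large power $r$ of $p$, there are $A,R\in\F_q[s,y]$ with
\[
A\neq0,\qquad \deg A\leq\delta rq,\qquad \deg R\leq\left(1-\tfrac1d+\delta\right)rq,
\]
such that $AF_i^r-R$ has multiplicity at least $2r$ at every point of $E$.
\end{Lem}

\begin{proof}
We let $r\to\infty$ with $q$ fixed. Consider the following linear conditions on a polynomial $P$:
\begin{enumerate}
\item[(i)] $\mult_xP\geq2r$ for all $x\in E$;
\item[(ii)] $w^{2r}$ divides $P_{t,\alpha}$ for all $t\in\F_q^m$ and $|\alpha|<r$.
\end{enumerate}
By (P2), condition (i) already makes $P_{t,\alpha}$ divisible by $w^{2r-|\alpha|}$. So (ii) adds at most $q|\alpha|$ conditions for each $(t,\alpha)$. Since $\sum_{|\alpha|<r}|\alpha|=(m+o(1))r^n/n!$, the total number of conditions is at most
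\[
|E|\binom{2r+m}{n}+q^n\sum_{|\alpha|<r}|\alpha|\leq\left(m+2+2\eps+o(1)\right)\frac{(rq)^n}{n!}.
\]

Let $R$ range over the polynomials of degree less than $2rq$ whose degree in $y$ is less than $rq$. They form a space of dimension
\[
\sum_{|\alpha|<rq}(2rq-|\alpha|)=(m+2+o(1))\frac{(rq)^n}{n!}.
\]
The polynomials $A$ of degree at most $\delta rq$ form a space of dimension $(\delta^n+o(1))(rq)^n/n!$. As $\delta^n>2\eps$, there is a pair $(A,R)\neq(0,0)$ for which $P=AF_i^r-R$ satisfies (i) and (ii).

We have $\deg P<2rq$, so (ii) gives $P_{t,\alpha}=0$ for $|\alpha|<r$. Since $r$ is a power of $p$, we have $F_i(s,\ell_t(s)+z)^r=\rho_{t,i}^r+O(z^r)$. Therefore
\[
R_{t,\alpha}=A_{t,\alpha}\,\rho_{t,i}^r\qquad\text{for all $t\in\F_q^m$ and $|\alpha|<r$.}
\]
If $R=0$, we are done. Otherwise, Lemma \ref{top}(a) applied to $R$, together with (P1) for $A$, shows that $A\neq0$ and $\deg R\leq\deg A+r(q-q/d)$.
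\end{proof}

\begin{proof}[Proof of Proposition \ref{tangents}]
Fix $i$, and take $r,A,R$ from Lemma \ref{correct}. Let $B_i$ be the set of $x\in\F_q^n$ with $\mult_xA>\frac{r}{4d}$. By Lemma \ref{top}(b), we have $|\varphi^{-1}(B_i)|\leq8d\delta q^n$. We will prove the $i$-th coordinate of (\ref{segre}) over every $x\in E\setminus B_i$. Then $B=\bigcup B_i$ has the required properties.

Choose $\gamma$ with $k:=|\gamma|\leq\frac{r}{4d}$ and $A^{(\gamma)}(x)\neq0$. The Hasse derivatives of $F_i^r$ of orders $1,\dots,r-1$ are zero, so
\[
P:=(AF_i^r-R)^{(\gamma)}=A^{(\gamma)}F_i^r-R^{(\gamma)}.
\]
This polynomial has multiplicity at least $2r-k$ on $E$. We claim that, for every $t\in\F_q^m$,
\begin{equation}\label{normal}
P(s,\ell_t(s)+z)=A^{(\gamma)}(s,\ell_t(s))\;w^r\left[M(s,t)^{-1}z\right]_i^r+O(z^{r+1}),
\end{equation}
where $[\,\cdot\,]_i$ denotes the $i$-th coordinate.

For $|\alpha|\leq r$, let $c_\alpha(s)$ be the coefficient of $z^\alpha$ in the left side of (\ref{normal}) minus the main term on the right. Raising the expansion in Lemma \ref{approx} to the $r$-th power term by term, and using the degree bounds for $A$ and $R$, we find
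\[
\deg c_\alpha\leq\left(1-\tfrac1d+\delta\right)rq.
\]
On the other hand, $DM^{-1}$ has polynomial entries, and $w^{r-k}$ divides $P_{t,\alpha}$ by (P2). So $D(s,t)^rc_\alpha$ is a polynomial divisible by $w^{r-k}$. Its degree is at most
\[
\left(1-\frac1d+\delta+\frac mq\right)rq<\left(1-\frac1{4d}\right)rq\leq(r-k)q.
\]
Hence $c_\alpha=0$, which proves (\ref{normal}).

Now let $(s_0,t)$ and $(s_0,t')$ be regular preimages of $x$. Restrict $P$ to the plane containing the two lines, by setting
\[
g(a,b)=P\big(x+a(1,t)+b(1,t')\big).
\]
This is the left side of (\ref{normal}) at $s=s_0+a+b$ and $z=b(t'-t)$. So the coefficient of $b^r$ in $g$ is
\[
A^{(\gamma)}\big(x+a(1,t)\big)\,(a^q-a)^r\left[M(s_0+a,t)^{-1}(t'-t)\right]_i^r,
\]
and the coefficient of $a^rb^r$ is
\[
(-1)^rA^{(\gamma)}(x)\left[M(s_0,t)^{-1}(t'-t)\right]_i^r.
\]
Expanding around the other line gives the same formula with $t$ and $t'$ exchanged. We cancel $A^{(\gamma)}(x)$ and take $r$-th roots, which are unique.
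\end{proof}

\subsection{Intersections of quadrics}

In odd characteristic, relation (\ref{segre}) places the directions of the lines through a point on $m$ quadrics.

\begin{Lem}\label{quadrics}
Let $K$ be a field of characteristic different from $2$. Let $T_1,\dots,T_N\in K^m$ be distinct, and let $M_1,\dots,M_N\in GL_m(K)$. Set $v_a=(1,T_a)\in K^n$, and define $\mu_a:K^n\to K^m$ by $\mu_a(\sigma,z)=M_a^{-1}(z-\sigma T_a)$. Suppose that $\mu_a(v_b)=\mu_b(v_a)$ for all $a,b$. Then $N\leq2^m$.

If $N=2^m$, then the $v_a$ span $K^n$, and there is a symmetric bilinear map $\beta:K^n\times K^n\to K^m$ such that:
\begin{enumerate}
\item[(a)] $\beta(v_a,\cdot)=\mu_a$ for every $a$;
\item[(b)] the solutions of $\beta(v,v)=0$ are the multiples of the $v_a$;
\item[(c)] every quadratic form vanishing at all the $v_a$ is a linear combination of the coordinates of $\beta(v,v)$.
\end{enumerate}
\end{Lem}

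\begin{proof}
Let $V$ be the span of the $v_a$, and write $\dim V=j+1$. If $\sum c_av_a=0$, then $\sum c_a\mu_a(v_b)=\mu_b(\sum c_av_a)=0$ for every $b$. So the rule $\beta(v_a,\cdot)=\mu_a|_V$ defines a bilinear map on $V$, and it is symmetric.

The kernel of $\mu_a$ is $Kv_a$. Hence the $m$ quadrics $\beta(v,v)=0$ in $\P(V)$ pass through $[v_a]$. Their differentials there, given by $2\mu_a$, span the cotangent space. Over $\overline K$, it follows that $j$ general linear combinations of these quadrics meet transversally at every $[v_a]$. B\'ezout's inequality gives $N\leq2^j\leq2^m$.

If $N=2^m$, then $j=m$, and B\'ezout's inequality leaves no room for any further component of the intersection of the $m$ quadrics. So the points $[v_a]$ form a reduced complete intersection, and their homogeneous ideal is generated by these quadrics. This gives (b) and (c).
\end{proof}

\section{Main results}

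\subsection{The case of polynomial maps}

In this section we prove Theorem \ref{main}, so we assume its hypotheses. Proposition \ref{tangents} applies with $\delta=(2^{n+4}nd)^{-1}$, since $\delta^n=2^n\eps$. Let $B$ be the set that it provides.

We first turn (\ref{segre}) into an identity that can be differentiated. The fiber product of $\varphi$ with itself is
\[
W=\{(s,t,t')\in\A^{2m+1}\ |\ st+L(t)=st'+L(t')\}.
\]
Let $W^\circ$ be the open subset where $(s,t)$ and $(s,t')$ are both regular. It is \'etale over $\A^n$, hence smooth of pure dimension $n$. Call a geometric component of $W^\circ$ {\it good} if (\ref{segre}) holds on all of it.

\begin{Lem}\label{point}
There is a point $x_0\in\F_q^n$ with $2^m$ regular preimages, such that every pair of them lies on a good component of $W^\circ$.
\end{Lem}

\begin{proof}
The closures of the components of $W^\circ$ have total degree at most $d^m$. After clearing denominators, (\ref{segre}) is a system of equations of degree at most $2md$. On a component which is not good, one of these equations does not vanish identically. Hence at most $2md^nq^m$ rational points satisfy (\ref{segre}) and lie on a component which is not good.

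By Proposition \ref{tangents} and Lemma \ref{quadrics}, every point of $E\setminus B$ has at most $2^m$ regular preimages. If the lemma is false, at most $2md^nq^m$ of these points have exactly $2^m$. Counting the points of the source, we get
\[
q^n\leq mq^m+2md^nq^m+8md\delta q^n+(2^m-1)|E|.
\]
The last term is at most $(1-2^{-m}+\eps)q^n$. Each of the numbers $3md^n/q$, $8md\delta$ and $\eps$ is less than $2^{-m-2}$. So the right side is less than $q^n$, a contradiction.
\end{proof}

\begin{Lem}\label{quadratic}
The map $L$ has degree at most $2$. Let $Q(t)=\frac12L''(t,t)$ be its quadratic part. Then the set $\I=\{e\in\F_q^m\ |\ e+Q(e)=0\}$ has $2^m$ elements, and every $e\in\I$ satisfies the polynomial identity
\begin{equation}\label{deck}
\varphi\big(s,t+M(s,t)e\big)=\varphi(s,t).
\end{equation}
\end{Lem}

\begin{proof}
Take $x_0=(s_0,y_0)$ from Lemma \ref{point}. Let $\O=\F_q[[s-s_0,y-y_0]]$, and let $K$ be its fraction field. Inverting $\varphi$ formally at the regular preimages of $x_0$ gives distinct vectors $T_a\in\O^m$, for $1\leq a\leq 2^m$, with
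\begin{equation}\label{inverse}
y=sT_a+L(T_a).
\end{equation}
Set $M_a=M(s,T_a)\in GL_m(\O)$ and
\[
e_{ab}=M_a^{-1}(T_b-T_a)\in\O^m.
\]
By the choice of $x_0$, we have $e_{ab}=e_{ba}$. Our aim is to show that these vectors are constant.

For each $a$, the series $s-s_0$ and $T_a-T_a(x_0)$ form a system of formal coordinates. Let $\O_a=\F_q[[T_a-T_a(x_0)]]$ be the subring of series which do not involve $s$ in these coordinates. Consider the derivations $\partial_b=\partial_s+T_b\cdot\partial_y$. Applying $\partial_b$ to (\ref{inverse}) gives
\[
\partial_bT_a=e_{ab}.
\]
In particular, $\partial_bT_b=0$ and $\partial_bM_b=I$. Applying $\partial_b$ to $M_be_{ab}=T_a-T_b$ gives $e_{ab}+M_b\partial_be_{ab}=e_{ab}$, so $\partial_be_{ab}=0$. Applying $\partial_b$ to $M_ae_{ab}=T_b-T_a$ now gives
\begin{equation}\label{idempotent}
2e_{ab}+L''(T_a)(e_{ab},e_{ab})=0.
\end{equation}

Next, apply Lemma \ref{quadrics} over $K$, and use its notation, so that $\mu_a(v_b)=e_{ab}$. For $v=(\sigma,z)$ and $v'=(\sigma',z')$, set
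\[
\beta_a(v,v')=\sigma\mu_a(v')+\sigma'\mu_a(v)+L''(T_a)\big(\mu_a(v),\mu_a(v')\big).
\]
By (\ref{idempotent}), $\beta_a(v_b,v_b)=0$ for every $b$. So Lemma \ref{quadrics}(c) gives $\beta_a=C_a\beta$ for some $m\times m$ matrix $C_a$. But $\beta_a(v_a,\cdot)=\mu_a=\beta(v_a,\cdot)$, and $\mu_a$ is surjective. Hence $\beta_a=\beta$. Evaluating this equality on $(v_b,v_c)$, and on $(v_b,(0,M_a\nu))$ for $\nu\in K^m$, we obtain
\begin{align}
e_{bc}&=e_{ab}+e_{ac}+L''(T_a)(e_{ab},e_{ac}),\label{product}\\
M_b^{-1}M_a&=I+L''(T_a)(e_{ab},\cdot).\label{jacobian}
\end{align}

Regard (\ref{idempotent}) as a system of equations for $e_{ab}$, with coefficients in $\O_a$. By (\ref{jacobian}), its Jacobian at $e_{ab}$ is invertible over $\O$. By Hensel's lemma, it has a solution over $\O_a$ with the same constant term as $e_{ab}$, and only one such solution over $\O$. So $e_{ab}\in\O_a^m$. Now (\ref{product}) shows that the entries of every $e_{bc}$ lie in $\bigcap_a\O_a$.

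This intersection is $\F_q$. Indeed, an element $f$ of it is killed by every $\partial_a$. The $v_a$ span $K^n$, so all partial derivatives of $f$ vanish, and $f=g^p$ for some $g\in\O$. Then $g$ again lies in every $\O_a$. Repeating the argument, $f$ is a $p^j$-th power for all $j$, and so it is constant.

Thus the $e_{1b}$ are $2^m$ distinct vectors in $\F_q^m$. The automorphism $(\sigma,z)\mapsto(\sigma,\mu_1(\sigma,z))$ of $K^n$ sends $v_b$ to $(1,e_{1b})$, so the $e_{1b}$ span $\F_q^m$. Equation (\ref{product}) with $a=1$ then shows that $L''$ is constant. Define $Q(t)=\frac12L''(t,t)$. By Lemma \ref{quadrics}(b) and the equality $\beta=\beta_1$, the set $\I$ consists exactly of the $e_{1b}$. Identity (\ref{deck}) follows from $T_b=T_1+M_1e_{1b}$, because $s$ and the entries of $T_1$ are algebraically independent.

It remains to bound the degree of $L$, since in characteristic $p$ a constant second derivative is not enough. For $e=e_{1b}$, identity (\ref{deck}) reads
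\[
L\big(t+L'(t)e+se\big)=L(t)-sL'(t)e-s^2e.
\]
Substituting $(s+\sigma,T_1)$ for $(s,t)$, we see that $L(T_b+\sigma e)$ has degree at most $2$ in $\sigma$. The entries of $T_b$ are algebraically independent. So, in a basis chosen from $\I$, the map $L$ has degree at most $2$ in each variable. As $p>2$, a monomial of $L$ of total degree at least $3$ would contribute a nonconstant monomial to some second partial derivative. Therefore $\deg L\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{quadratic}, we can write $L(t)=Q(t)+Ct+L(0)$ for a matrix $C$. For $e\in\I$, set $U_e=I+L''(e,\cdot)$. Note that $U_ee=e+2Q(e)=-e$.

Let $\varphi_0(s,t)=(s,st+Q(t))$, and let $h$ be a linear map of $\A^n$ over $\F_q$ with $\varphi_0\circ h=\varphi_0$. Then $h(s,t)=(s,Ut+se)$ for some $U$ and $e$. Comparing the coefficients of $s^2$ and of $s$ in
\[
s(Ut+se)+Q(Ut+se)=st+Q(t)
\]
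gives $e\in\I$ and $U_eU=I$. Conversely, for $e\in\I$, the terms of degree $2$ in (\ref{deck}) show that $h_e(s,t)=(s,U_et+se)$ satisfies $\varphi_0\circ h_e=\varphi_0$. It follows that $U_e^2=I$, and that the $h_e$ are all the linear maps preserving $\varphi_0$. So they form a group of order $2^m$.

The homomorphism $h_e\mapsto U_e$ is injective, since $U_e=I$ forces $e=-e$. Thus the $U_e$ form a subgroup of $GL_m(\F_q)$ of order $2^m$ and exponent $2$. Such a group is abelian and can be diagonalized over $\F_q$. In a suitable basis, it therefore consists of all diagonal matrices with entries $\pm1$.

Let $f_i\in\I$ be the element for which $U_{f_i}$ changes only the sign of the $i$-th coordinate. Then $f_i\neq0$ and $U_{f_i}f_i=-f_i$, so $f_i$ spans the $i$-th axis. Hence
\[
L''(f_i,f_j)=(U_{f_i}-I)f_j=\begin{cases}-2f_i&\text{if } i=j,\\ 0&\text{if } i\neq j.\end{cases}
\]
In the basis $-f_1,\dots,-f_m$, this says that $Q(t)=(t_1^2,\dots,t_m^2)$.

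Finally, (\ref{deck}) at $t=0$ gives $(sI+C)^2e+Q(se+Ce)=0$. The coefficient of $s$ is $(I+U_e)Ce$, which must therefore vanish. Taking $e=f_i$, we find that $Cf_i$ lies on the $i$-th axis. So $C$ is diagonal, and $L$ is standard.
\end{proof}

\begin{Rem}
Uniqueness fails for even $q$, as it does in Segre's theorem. Let $q=2^h$ with $h$ odd, and let $L_i(t)=t_i^4$. For $s\neq0$, each map $t_i\mapsto st_i+t_i^4$ is two-to-one, so $|E_L|=2^{1-n}q^n+O(q^{n-1})$. Proposition \ref{tangents} still holds here, but Lemma \ref{quadrics} does not apply.
\end{Rem}

\subsection{The case of rational maps}\label{rational}

The standard example is described by $n-1$ independent square roots. We now nest the square roots instead.

\begin{proof}[Proof of Proposition \ref{dihedral}]
Suppose first that $n=4$. Let $S\subset\F_q^4$ be the set of $(s,y_1,y_2,y_3)$ for which the system
\begin{equation}\label{nested}
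z^2=s^2+y_1,\qquad z_+^2=(z+y_2)^2+y_3,\qquad z_-^2=(z-y_2)^2+y_3
\end{equation}
has a solution over $\F_q$. There are $q(q-1)/2$ pairs $(s,y_1)$ for which $s^2+y_1$ is a nonzero square. Fix one, and fix $y_2\neq0$. The solutions $(z_+,z_-,y_3)$ then correspond to the $q-1$ points of the hyperbola $z_+^2-z_-^2=4zy_2$, and they give $q/4+O(1)$ values of $y_3$. So $|S|=q^4/8+O(q^3)$.

Given a direction $(1,t_1,t_2,t_3)$ with $t_2\neq\pm1$, set
\[
z=s+\frac{t_1}{2},\qquad u_\pm=\frac{t_3}{2(1\pm t_2)},
\]
and consider the line
\[
y_1=t_1s+\frac{t_1^2}{4},\qquad y_2=t_2z+\frac{u_--u_+}{2},\qquad y_3=t_3z+u_+u_-.
\]
It has the form $y=st+L(t)$ for a rational map $L$. Along it, $z^2=s^2+y_1$ and $y_3=2u_\pm(z\pm y_2)+u_\pm^2$. Hence (\ref{nested}) is solved by $z_\pm=z\pm y_2+u_\pm$, and the line lies in $S$. Only $O(q^2)$ directions remain, and adding a line in each of them costs $O(q^3)$ points.

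We can recover $t$ from $s,y,z,z_\pm$, since
\[
t_1=2(z-s),\qquad u_\pm=z_\pm-(z\pm y_2),\qquad t_2=\frac{u_--u_+}{u_-+u_+},\qquad t_3=2u_+(1+t_2).
\]
So $\varphi$ is dominant, and $\F_q(s,t)=\F_q(s,y)(z,z_+,z_-)$. The radicands of $z_+$ and $z_-$ are distinct irreducible elements of the polynomial ring $\F_q[s,z,y_2,y_3]$. Hence this extension has degree $8$. It has automorphisms changing the sign of $z_+$ or of $z_-$, and the automorphism $(z,z_+,z_-)\mapsto(-z,z_-,z_+)$. These generate $D_4$.

For $n>4$, set $L_i(t)=t_i^2/4$ for $i\geq4$. Each new coordinate multiplies $|S|$ by $(q+1)/2$ and adjoins the independent square root $\sqrt{s^2+y_i}$. The number of missing directions is $O(q^{n-2})$.
\end{proof}

\subsection{Open questions}

The degree of $L$ enters in two places. In Lemma \ref{approx} it governs how far $\varphi$ can be inverted at infinity, and in Lemma \ref{point} it enters through B\'ezout's inequality. For an arbitrary function $L$, we have no substitute for Lemma \ref{approx}.

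\begin{Que}
Fix $n\geq3$. Does Corollary \ref{exact} hold for all functions $L:\F_q^{n-1}\to\F_q^{n-1}$, once $q$ is odd and sufficiently large? For polynomial maps, with $q$ large in terms of $d$, can $\eps$ in Theorem \ref{main} be taken independent of $d$?
\end{Que}

Both the standard example and (\ref{nested}) are intersections of $n-1$ quadrics in $\A^{2n-1}$, projected linearly onto $\A^n$.

\begin{Que}
In large characteristic, does every rational map $L$ whose lines have density $2^{1-n}$ arise birationally from such a projection?
\end{Que}

\end{document}
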